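\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bigO}{\mathrm{O}}

\title{A short proof of the bias and variance bounds\\ for the sticky coupling estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darshan, Eberle and Stoltz proposed to estimate the response of a diffusion to a forcing of size $\eta$ by running the forced and unforced Euler schemes under a sticky coupling. For drifts that are contractive at large distances, their main theorem states that the bias of this estimator stays bounded as $\eta\to0$ and that its asymptotic variance is of order $1/|\eta|$, up to a remainder involving the time step. We give a short and self-contained proof. It rests on a Gaussian identity which computes exactly how one step of the coupling acts on an error function of the distance multiplied by a Gaussian weight. Iterating this identity controls the weighted mass off the diagonal, the mixing of each scheme and the regularity of the discrete Poisson equation. The variance bound we obtain has no remainder and holds for every finite simulation time.
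\end{abstract}

\section{Introduction}

A transport coefficient measures how a steady state average reacts to a small external force. In molecular dynamics it is often computed by simulating a system under a forcing of size $\eta$, averaging an observable along the trajectory, and dividing the response by $\eta$. The division amplifies the errors: over a time $t$, the variance is of order $1/(\eta^2t)$ and the bias of order $1/(|\eta|t)$. We refer to \cite{Review} for a recent survey. One remedy is to subtract the same average computed along an unforced trajectory, coupled so as to stay close to the forced one. For non-convex potentials, a common noise need not keep the two trajectories together. Sticky couplings \cite{EberleZimmer,DEEGM} do so by merging the trajectories whenever possible and reflecting the noise otherwise.

Darshan, Eberle and Stoltz \cite[Theorem 8]{DES} showed that, for Euler schemes, the sticky coupling gains a factor $|\eta|$ in both the bias and the variance. Their proof is the only one we know. It draws on the analysis in \cite{DEEGM} of a one-dimensional chain dominating the coupling distance, on ergodic theorems for the diffusion and for the scheme, and on Bismut--Elworthy--Li estimates. It then expands in $\eta$ the solutions of the continuous and discrete Poisson equations, and compares the Taylor remainders of the two trajectories term by term.

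We prove the theorem without these ingredients, by means of three observations.
\begin{enumerate}
\item One step of the coupling maps an error function of the distance to a wider error function, and it still does so in the presence of a Gaussian weight (Lemma~\ref{lm:mirror}). This gives the only long-time estimate on the coupling that the bounds require (Proposition~\ref{prop:key}).
\item The summand of the estimator vanishes on the diagonal. Each of its time correlations therefore carries a factor $|\eta|$, and the variance is bounded with no Poisson equation.
\item For the bias, the unforced Poisson equation can be used along both trajectories. The difference quotient then becomes an ordinary time average, with no division by $\eta$.
\end{enumerate}
Besides Gaussian computations, the bounds use only It\^o's formula and the existence of the steady state of the diffusion. A textbook central limit theorem is quoted solely to define the asymptotic variance.

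The works closest to our argument are those of Durmus and Moulines \cite{DurmusMoulines} and De Bortoli and Durmus \cite{DeBortoliDurmus}. The former bound the probability of not having met by an error function, for two chains with the same drift. The latter combine such bounds with Lyapunov conditions. We carry a weight and a difference of drifts through this induction. The coupling itself goes back to \cite{BubleyDyerJerrum}; see also \cite{EberleMajka}. Products of a concave function of the distance with a Lyapunov function are used in \cite{HMS,EGZ}, and our passage from short to long times is the proof of Harris' theorem by Hairer and Mattingly \cite{HairerMattingly}. Under a Doeblin condition, Johndrow and Mattingly \cite{JohndrowMattingly} control differences of time averages through the time that two nearby chains spend apart. Bounding discretization errors with a Poisson equation is classical \cite{TalayTubaro,MST}. Taking the equation of the chain rather than that of the diffusion follows the viewpoint of \cite{Braverman}.

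\paragraph{Outline.} Section~\ref{sec:setting} fixes the dynamics and the assumptions. Section~\ref{sec:sticky} defines the estimator, states the theorem, establishes the estimate on the coupling, and deduces the bounds on the bias and the variance. Section~\ref{sec:perspectives} comments on the scope of the method. Appendix~\ref{app:poisson} proves the regularity of the discrete Poisson equation, and Appendix~\ref{app:clt} checks the central limit theorem.

\section{Dynamics and Linear Response}\label{sec:setting}

Fix $\beta,\eta_\star>0$. For $|\eta|\le\eta_\star$, set $b_\eta=b+\eta F$ and consider on $\R^d$ the diffusion
\begin{equation}\label{eq:sde}
dX_t=b_\eta(X_t)\,dt+\sqrt{2/\beta}\,dW_t,
\end{equation}
with generator $\cL_\eta=b_\eta\cdot\nabla+\beta^{-1}\Delta$. Let $\mathscr S$ be the space of smooth functions whose derivatives of every order, including order zero, have at most polynomial growth. The following assumptions are in force throughout.

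\begin{assumption}\label{ass:drift}
The fields $b$ and $F$ are Lipschitz, with constants $L_b$ and $L_F$, and $F$ is bounded. There are $m>0$ and $M\ge0$ such that $\langle x-y,b(x)-b(y)\rangle\le-m|x-y|^2$ whenever $|x-y|\ge M$.
\end{assumption}

\begin{assumption}\label{ass:smooth}
The components of $b$ and $F$ belong to $\mathscr S$.
\end{assumption}

These are the assumptions of \cite{DES}, except that we impose nothing on the logarithm of the invariant density. Put $L=L_b+\eta_\star L_F$, so that $L\ge m$. By Assumption~\ref{ass:drift}, there is a constant $C_0$ such that, for all $|\eta|\le\eta_\star$,
\begin{equation}\label{eq:radial}
\langle x,b_\eta(x)\rangle\le-\tfrac{3m}{4}|x|^2+C_0,\qquad |b_\eta(x)|^2\le2L^2|x|^2+C_0 .
\end{equation}
It is classical that \eqref{eq:sde} then has a unique invariant probability measure $\nu_\eta$. For an observable $R\in\mathscr S$, the quantity to be estimated is
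\[
\alpha_{R,\eta}=\frac{\nu_\eta(R)-\nu_0(R)}{\eta},
\]
the finite difference approximation of the transport coefficient.

\paragraph{Notation.} We use the weights and norms
\[
V_a(x)=\e^{a|x|^2},\qquad \V_a(x,y)=V_a(x)V_a(y),\qquad \|\varphi\|_a=\sup_{\R^d}\frac{|\varphi|}{V_a}.
\]
The time step is denoted by $h$. We always take
\[
0<h\le h_\star:=\min\Big\{1,\frac{m}{8L^2}\Big\},\qquad 0\le a\le a_0:=\frac{\beta m}{16}.
\]
In particular $mh\le Lh\le1/8$. The letters $C,\lambda$ stand for positive constants that may change from line to line. They may depend on $a$ and on the fixed data, but never on the forcing strength, the time step, the number of steps or the position.

\section{Sticky Coupling}\label{sec:sticky}

\subsection{Discrete-Time Dynamics and Coupling}

Let $\tau=\sqrt{2h/\beta}$, let $\Theta_\eta(x)=x+hb_\eta(x)$, and let $G$ be a standard Gaussian vector. The Euler--Maruyama scheme has transition operator
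\[
P_\eta\varphi=(Q\varphi)\circ\Theta_\eta,\qquad Q\varphi(x)=\E\,\varphi(x+\tau G).
\]
It has a unique invariant probability measure $\nu_{\eta,h}$ by Corollary~\ref{cor:marginal} below.

We couple $P_\eta$ with $P_{\eta'}$ for any $\eta,\eta'\in[-\eta_\star,\eta_\star]$. Given $(x,y)$, write $\hat x=\Theta_\eta(x)$ and $\hat y=\Theta_{\eta'}(y)$. Let $S$ be the reflection in the hyperplane bisecting the segment $[\hat x,\hat y]$, with $S=\Id$ if $\hat x=\hat y$, and let $p$ be the density of $\mathcal N(\hat x,\tau^2\Id)$. With $U$ uniform on $[0,1]$ and independent of $G$, set
\begin{equation}\label{eq:coupling}
X'=\hat x+\tau G,\qquad
Y'=\begin{cases}X'&\text{if }U\le p(SX')/p(X'),\\ SX'&\text{otherwise.}\end{cases}
\end{equation}
The density of $Y'$ is $\min\{p,p\circ S\}+(p\circ S-p)^+=p\circ S$, which is that of $P_{\eta'}(y,\cdot)$. We denote by $T$ the Markov kernel defined by \eqref{eq:coupling}. The sticky coupling $(X_k,Y_k)_{k\ge0}$ of \cite{DES} is the chain with kernel $T$ for $\eta'=0$.\footnote{We use the acceptance ratio of \cite{DEEGM}, with which \cite[Appendix D]{DES} identifies its own. The formula displayed in \cite[Section 4.2]{DES} differs from it by a sign, evidently a misprint.}

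\subsection{Quantitative Results}

For $\eta\ne0$, the estimator and its long-time limit are
\[
\widehat\Psi_N=\frac1{\eta N}\sum_{k=0}^{N-1}\big[R(X_k)-R(Y_k)\big],\qquad
\alpha_{R,\eta,h}=\frac{\nu_{\eta,h}(R)-\nu_{0,h}(R)}{\eta}.
\]
For fixed $\eta$ and $h$, the variable $\sqrt{Nh}\,(\widehat\Psi_N-\alpha_{R,\eta,h})$ converges in law to a centered Gaussian whose variance $\sigma^2_{\mathrm{sticky},R,\eta,h}$ does not depend on the initial law; see Appendix~\ref{app:clt}.

\begin{theorem}\label{thm:main}
Let $R\in\mathscr S$. Suppose that, for some $c>0$ and $C_{\rm init}<\infty$ independent of $\eta$ and $h$, the initial laws satisfy
\begin{equation}\label{eq:init}
\E\big[V_c(X_0)+V_c(Y_0)\big]\le C_{\rm init},\qquad
\E\big[\ind_{\{X_0\ne Y_0\}}\big(V_c(X_0)+V_c(Y_0)\big)\big]\le C_{\rm init}|\eta| .
\end{equation}
Then there is $K<\infty$ such that, for all $0<|\eta|\le\eta_\star$, $0<h\le h_\star$ and $N\ge1$,
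\begin{align}
\big|\E\,\widehat\Psi_N-\alpha_{R,\eta}\big|&\le K\Big(\frac1{Nh}+h\Big),\label{eq:bias}\\
Nh\;\E\big[(\widehat\Psi_N-\alpha_{R,\eta,h})^2\big]&\le\frac K{|\eta|}.\label{eq:mse}
\end{align}
Moreover, with a constant $K'$ that does not depend on the initial laws,
\begin{equation}\label{eq:var}
\sigma^2_{\mathrm{sticky},R,\eta,h}\le\frac{K'}{|\eta|}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 8]{DES}. That theorem asserts \eqref{eq:bias} and, for every $n\in\mathbb N$, the bound $\sigma^2_{\mathrm{sticky},R,\eta,h}\le K_n|\eta|^{-1}(1+h^{4n}/|\eta|)$, which follows from \eqref{eq:var} with $K_n=K'$.

\subsection{Properties of the Coupling}

In this subsection $\eta$ and $\eta'$ are arbitrary, and $\delta=|\eta-\eta'|$. We set $\theta=(1-4a\tau^2)^{-1}$. Since $4a\tau^2\le mh/2$,
\begin{equation}\label{eq:theta}
1\le\theta\le1+mh,\qquad\theta(1-mh)\le1-mh/2 .
\end{equation}
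We begin with a Lyapunov inequality that holds for every coupling.

\begin{lemma}\label{lm:lyap}
There is $B>0$ such that any coupling $(X',Y')$ of $P_\eta(x,\cdot)$ and $P_{\eta'}(y,\cdot)$ satisfies
\[
\E\,\V_a(X',Y')\le\e^{-h}\V_a(x,y)+Bh .
\]
Consequently, $T^k\V_a\le C\V_a$ and $P_\eta^kV_a\le CV_a$ for all $k\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:radial} and $h\le h_\star$, we have $|\hat x|^2\le(1-mh)|x|^2+3C_0h$. A Gaussian integral and \eqref{eq:theta} give, for some constant $C_1$,
\[
\E\,V_{2a}(X')=\theta^{d/2}\e^{2a\theta|\hat x|^2}\le\exp\big(2a(1-mh/2)|x|^2+C_1h\big),
\]
and likewise for $Y'$. Write $v=\V_a(x,y)$. By the Cauchy--Schwarz inequality,
\[
\E\,\V_a(X',Y')\le v\exp\big(h(C_1-\tfrac m2\log v)\big).
\]
If $\frac m2\log v\ge C_1+1$, this is at most $\e^{-h}v$. Otherwise $v$ is bounded by a constant, and $v\,\e^{C_1h}\le\e^{-h}v+Bh$ for a suitable $B$. Iterating gives the bound on $T^k\V_a$. The bound on $P_\eta^kV_a$ is the case $\eta'=\eta$, $x=y$, applied with $a/2$.
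\end{proof}

Let $Z$ be a standard real Gaussian variable and define, for $s\ge0$ and $r\in\R$,
\[
q_s(r)=\E\,\mathrm{sign}\big(r+\tau\sqrt s\,Z\big),\qquad\mathrm{sign}(0)=0 .
\]
The function $q_s$ is odd and nondecreasing. For $s>0$ it is an error function, depends only on $r/(\tau\sqrt s)$, and is Lipschitz with constant $1/(\tau\sqrt s)$. We also regard $q_s$ as the function $(x,y)\mapsto q_s(|x-y|)$. In this sense $q_s\le q_0=\ind_{\{x\ne y\}}$. The whole proof rests on the next identity.

\begin{lemma}\label{lm:mirror}
In the notation of \eqref{eq:coupling}, for every $s\ge0$,
\begin{equation}\label{eq:mirror}
T(q_s\V_a)(x,y)=q_{s+4\theta}\big(\theta|\hat x-\hat y|\big)\;\E\,\V_a(X',SX').
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish if $\hat x=\hat y$. Otherwise put $\hat r=|\hat x-\hat y|$, $\mathbf e=(\hat x-\hat y)/\hat r$ and $\xi(w)=\langle w-Sw,\mathbf e\rangle$. Then $|\xi(w)|=|w-Sw|$, and $p>p\circ S$ exactly on $\{\xi>0\}$. The function $H(w)=q_s(\xi(w))\V_a(w,Sw)$ satisfies $H\circ S=-H$. Only the second case of \eqref{eq:coupling} contributes to the left side of \eqref{eq:mirror}. Changing variables by $S$ in the term containing $p\circ S$, we get
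\[
T(q_s\V_a)(x,y)=\int_{\{\xi>0\}}H\,(p-p\circ S)=\int_{\R^d}H\,p=\E\big[q_s(\xi(X'))\,\V_a(X',SX')\big].
\]
The variables $\xi(X')=\hat r+2\tau\langle G,\mathbf e\rangle$ and $X'+SX'=\hat x+\hat y+2\tau(G-\langle G,\mathbf e\rangle\mathbf e)$ are independent, and
\[
\V_a(X',SX')=\e^{a\xi(X')^2/2}\;\e^{a|X'+SX'|^2/2}.
\]
Reweighting the law $\mathcal N(\hat r,4\tau^2)$ of $\xi(X')$ by $\e^{a\xi^2/2}$ and normalizing yields $\mathcal N(\theta\hat r,4\theta\tau^2)$. The mean of $q_s$ under this law is $q_{s+4\theta}(\theta\hat r)$, because the variances of independent Gaussians add.
\end{proof}

The noise thus raises the index of $q_s$ by at least four. We keep one unit of this gain and spend the rest to absorb the expansion caused by the drift and the weight.

\begin{proposition}\label{prop:key}
For each $a\in(0,a_0]$ there are $C,\lambda>0$ such that, for all $k\ge0$ and $x,y\in\R^d$,
\begin{equation}\label{eq:key}
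T^k(q_0\V_a)(x,y)\le C\Big[\e^{-\lambda kh}\min\Big\{\ind_{\{x\ne y\}},\frac{|x-y|}{\sqrt{kh}}\Big\}+|\eta-\eta'|\Big]\V_a(x,y),
\end{equation}
where the minimum is read as $\ind_{\{x\ne y\}}$ when $k=0$.
\end{proposition}

\begin{proof}
Write $\V=\V_a$ and let $n=\lceil1/(8Lh)\rceil$, so that $1/(8L)\le nh\le1/(4L)$.

\smallskip\noindent\emph{Step 1: short times.} Let $0\le k<n$. We have $|\hat x-\hat y|\le(1+Lh)(|x-y|+\delta h\|F\|_\infty)$ and, by \eqref{eq:theta},
\[
\theta^2(1+Lh)^2(k+1)\le(1+Lh)^4(k+1)\le(1+8Lh)(k+1)\le k+3\le k+4\theta .
\]
Therefore
\[
q_{k+4\theta}\big(\theta|\hat x-\hat y|\big)\le q_{k+1}\big(|x-y|+\delta h\|F\|_\infty\big)\le q_{k+1}(|x-y|)+\varepsilon_{k+1},
\qquad\varepsilon_j:=\frac{\delta h\|F\|_\infty}{\tau\sqrt j}.
\]
These errors are summable uniformly in $h$, since $\sum_{j=1}^n\varepsilon_j\le\delta\|F\|_\infty\sqrt{2\beta nh}\le C\delta$. The pair $(X',SX')$ is a coupling to which Lemma~\ref{lm:lyap} applies. Lemma~\ref{lm:mirror}, used with the exponents $0$ and $a$, thus gives
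\[
Tq_k\le q_{k+1}+\varepsilon_{k+1},\qquad T(q_k\V)\le(q_{k+1}+\varepsilon_{k+1})(\e^{-h}\V+Bh).
\]
Set $\mathcal U_k=A+Bkh+\e^{-kh}\V$, where the constant $A>0$ is chosen in Step 2, and let $D=q_0\mathcal U_0=q_0(A+\V)$. The last display implies $T(q_k\mathcal U_k)\le(q_{k+1}+\varepsilon_{k+1})\mathcal U_{k+1}$. We iterate, using $\mathcal U_j\le C\V$ for $j\le n$ and $T^i\V\le C\V$ for all $i$:
\begin{equation}\label{eq:short}
T^kD\le q_k\mathcal U_k+\sum_{j=1}^k\varepsilon_jT^{k-j}\mathcal U_j\le q_k\mathcal U_k+C\delta\V,\qquad0\le k\le n .
\end{equation}

\smallskip\noindent\emph{Step 2: contraction after $n$ steps.} We have $\mathcal U_n\le A+B'+\omega\V$, with $B'=B/(4L)$ and $\omega=\e^{-1/(8L)}<1$. Let $v_0=2B'/(1-\omega)$.

On $\{\V<v_0\}$, the distance $|x-y|$ is bounded, while $\tau^2n\ge1/(4\beta L)$. Hence $q_n\le\bar q$ there, for a constant $\bar q<1$, and
\[
q_n\mathcal U_n\le\bar q\,(1+B'/A)\,D .
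\]
We fix $A$ so large that $\bar q\,(1+B'/A)<1$. On $\{\V\ge v_0\}$,
\[
q_n\mathcal U_n\le q_0\Big(A+\frac{1+\omega}2\V\Big)\le\frac{A+(1+\omega)v_0/2}{A+v_0}\,D .
\]
By \eqref{eq:short}, it follows that $T^nD\le\kappa D+C\delta\V$ for a constant $\kappa\in(0,1)$.

\smallskip\noindent\emph{Step 3: all times.} Summing a geometric series gives $T^{jn}D\le\kappa^jD+C\delta\V$ for all $j$. For $i\le n$, \eqref{eq:short} gives $T^iD\le Cq_i\V+C\delta\V\le CD+C\delta\V$. Hence $T^kD\le C\e^{-2\lambda kh}D+C\delta\V$ for all $k$, with $\lambda=2L\log(1/\kappa)$. Now write $T^k=T^\ell T^{k-\ell}$ with $\ell=\min\{k,n\}$, and apply \eqref{eq:short} once more:
\[
T^k(q_0\V)\le T^kD\le C\e^{-2\lambda kh}q_\ell\V+C\delta\V .
\]
Finally $q_\ell\le q_0$, and for $k\ge1$ the inequality $k\le\ell(1+8Lkh)$ yields
\[
q_\ell\le\frac{|x-y|}{\tau\sqrt\ell}\le C\e^{\lambda kh}\frac{|x-y|}{\sqrt{kh}}.\qedhere
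\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:key} takes over the role of \cite[Proposition 6]{DES}. That statement allows an arbitrary weight, with a constant independent of it, and cannot hold in this generality. Indeed, one step after a start at $(x,x)$ with $F(x)\ne0$, the conditional probability of $\{X'\ne Y'\}$ given $X'=w$ tends to $1$ as $w\to\infty$ in the direction $\eta F(x)$. This is why we carry the weight through the induction.
\end{remark}

The properties we need of each scheme taken separately now follow.

\begin{corollary}\label{cor:marginal}
The kernel $P_\eta$ has a unique invariant probability measure $\nu_{\eta,h}$. For $a\in(0,a_0]$ we have $\nu_{\eta,h}(V_a)\le C$, and every measurable $\varphi$ with $\|\varphi\|_a<\infty$ satisfies
\begin{align}
|P_\eta^k\varphi-\nu_{\eta,h}(\varphi)|&\le C\e^{-\lambda kh}\|\varphi\|_aV_a,&&k\ge0,\label{eq:mix}\\
|\nabla P_\eta^k\varphi|&\le C\e^{-\lambda kh}(kh)^{-1/2}\|\varphi\|_aV_{2a},&&k\ge1,\label{eq:grad}\\
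|\nu_{\eta,h}(\varphi)-\nu_{0,h}(\varphi)|&\le C|\eta|\,\|\varphi\|_a .\label{eq:pert}
\end{align}
\end{corollary}

\begin{proof}
We have
\begin{equation}\label{eq:diff}
|\varphi(x)-\varphi(y)|\le2\|\varphi\|_a\ind_{\{x\ne y\}}\V_a(x,y).
\end{equation}
Thus $|P_\eta^k\varphi(x)-P_{\eta'}^k\varphi(y)|$ is at most $2\|\varphi\|_a$ times the right side of \eqref{eq:key}.

Take first $\eta'=\eta$. For $k\ge1$, the function $P_\eta^k\varphi$ is smooth because $Q$ is a Gaussian convolution, and letting $y\to x$ gives \eqref{eq:grad}. Integrating instead in $y$ against $P_\eta^j(0,\cdot)$, we get from Lemma~\ref{lm:lyap}
\[
|P_\eta^k\varphi(x)-P_\eta^{k+j}\varphi(0)|\le C\e^{-\lambda kh}\|\varphi\|_aV_a(x).
\]
So $P_\eta^k(0,\cdot)$ is a Cauchy sequence in the total variation norm weighted by $V_a$. Its limit $\nu_{\eta,h}$ is invariant and satisfies $\nu_{\eta,h}(V_a)\le C$. Letting $j\to\infty$ gives \eqref{eq:mix}, and hence uniqueness.

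For \eqref{eq:pert}, take $\eta'=0$ and $x=y=0$, and let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

From now on $\eta'=0$. Let $\bar a=\min\{a_0,c/2\}$, so that $\V_{\bar a}(x,y)\le V_c(x)+V_c(y)$. Lemma~\ref{lm:lyap}, Proposition~\ref{prop:key} and \eqref{eq:init} give, for all $k\ge0$,
\begin{equation}\label{eq:offdiag}
\E\,\V_{\bar a}(X_k,Y_k)\le C,\qquad\E\big[\ind_{\{X_k\ne Y_k\}}\V_{\bar a}(X_k,Y_k)\big]\le C|\eta| .
\end{equation}

\subsubsection{Control of the Bias}

For a function $\varphi$ that may depend on parameters such as $\eta$ and $h$, we write $\varphi=\bigO(\epsilon)$ if $\|\varphi\|_a\le C_a\epsilon$ for every $a\in(0,a_0]$, with $C_a$ independent of the parameters. For constant functions this is the usual notation. Since $a$ is arbitrarily small, such bounds can be multiplied. We call $\varphi$ \emph{tame} if it is smooth and each of its derivatives, including $\varphi$ itself, is $\bigO(1)$. Elements of $\mathscr S$ are tame, and so are sums, products and derivatives of tame functions.

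We use two facts about the diffusion. By \eqref{eq:radial}, $\cL_\eta V_a\le a(C-m|x|^2)V_a\le C-V_a$ for $a\in(0,a_0]$. It\^o's formula then shows that the solution of \eqref{eq:sde} started at $x$ satisfies $\E\,V_a(X_t)\le\e^{-t}V_a(x)+C$. Integrating a truncation of this inequality against $\nu_\eta$ and letting $t\to\infty$ gives the first fact below. The second is It\^o's formula for the stationary solution:
\begin{equation}\label{eq:stationary}
\nu_\eta(V_a)\le C,\qquad\nu_\eta(\cL_\eta g)=0\quad\text{for tame }g .
\end{equation}
In particular, if $\varphi=\bigO(\epsilon)$, then $\nu_\eta(\varphi)$, $\nu_{\eta,h}(\varphi)$ and $\E\,\varphi(X_k)$ are all $\bigO(\epsilon)$.

The next lemma is deduced from \eqref{eq:mix} and \eqref{eq:grad} in Appendix~\ref{app:poisson}.

\begin{lemma}\label{lm:poisson}
If $\psi$ is tame, then $g=h\sum_{k\ge0}\big(P_\eta^k\psi-\nu_{\eta,h}(\psi)\big)$ is tame, and
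\[
h^{-1}(\Id-P_\eta)g=\psi-\nu_{\eta,h}(\psi).
\]
\end{lemma}

\begin{lemma}\label{lm:taylor}
If $g$ is tame, then
\begin{equation}\label{eq:taylor}
P_\eta g=g+h\cL_\eta g+\bigO(h^2),\qquad P_\eta g-P_0g=h\eta\,F\cdot\nabla g+\bigO(|\eta|h^2).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and let $\mathcal A=b_\eta(x)\cdot\nabla+\beta^{-1}\Delta$, an operator with constant coefficients. Put $\zeta_t=x+tb_\eta(x)+\sqrt{2t/\beta}\,G$. The first two derivatives of $t\mapsto\E\,g(\zeta_t)$ are $\E\,\mathcal Ag(\zeta_t)$ and $\E\,\mathcal A^2g(\zeta_t)$. For $t\le h$, the latter is at most $C(1+|x|^2)V_a(x)$ in absolute value, by Lemma~\ref{lm:lyap} with time step $t$. Taylor's formula gives the first expansion. Applied to $\nabla g$, this expansion shows that $P_{s\eta}\nabla g=\nabla g+\bigO(h)$ uniformly in $s\in[0,1]$. The second expansion follows, since
\[
P_\eta g-P_0g=h\eta\int_0^1F\cdot P_{s\eta}\nabla g\,ds .\qedhere
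\]
\end{proof}

\begin{lemma}\label{lm:weak}
If $\psi$ is tame, then $\nu_{\eta,h}(\psi)-\nu_\eta(\psi)=\bigO(h)$. Moreover, $|\nu_\eta(\psi)-\nu_0(\psi)|\le C|\eta|\,\|\psi\|_a$ for $a\in(0,a_0]$, with $C$ independent of $\psi$.
\end{lemma}

\begin{proof}
With $g$ as in Lemma~\ref{lm:poisson}, \eqref{eq:taylor} gives $\psi-\nu_{\eta,h}(\psi)=-\cL_\eta g+\bigO(h)$. Integrating against $\nu_\eta$ proves the first claim. For the second, keep the function $\psi$ fixed and let the time step tend to zero in \eqref{eq:pert}.
\end{proof}

We can now prove \eqref{eq:bias}. Let $\overline R=R-\nu_{0,h}(R)$, let $g$ be the tame solution of the unforced equation $h^{-1}(\Id-P_0)g=\overline R$ given by Lemma~\ref{lm:poisson}, and let $\psi=F\cdot\nabla g$, which is tame. We compare both $\E\,\widehat\Psi_N$ and $\alpha_{R,\eta}$ with $\nu_\eta(\psi)$.

By \eqref{eq:taylor},
\[
\overline R=h^{-1}(\Id-P_0)g=h^{-1}(\Id-P_\eta)g+\eta\psi+\bigO(|\eta|h).
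\]
Use the first expression along $(Y_k)$ and the second along $(X_k)$. With $d_k=\E[g(X_k)-g(Y_k)]$, the sums telescope to
\[
\E\,\widehat\Psi_N=\frac{d_0-d_N}{\eta Nh}+\frac1N\sum_{k=0}^{N-1}\E\,\psi(X_k)+\bigO(h).
\]
We have $d_k=\bigO(|\eta|)$ by \eqref{eq:diff} and \eqref{eq:offdiag}. The time average equals $\nu_{\eta,h}(\psi)+\bigO(1/(Nh))$ by \eqref{eq:mix}. With Lemma~\ref{lm:weak}, we obtain
\begin{equation}\label{eq:bias1}
\E\,\widehat\Psi_N=\nu_\eta(\psi)+\bigO\Big(\frac1{Nh}+h\Big).
\end{equation}
On the other hand, the function $\rho=\overline R+\cL_0g$ is tame, and $\rho=\bigO(h)$ by \eqref{eq:taylor}. Integrate $\overline R=-\cL_0g+\rho$ against $\nu_\eta-\nu_0$. By \eqref{eq:stationary}, $\nu_0(\cL_0g)=0$ and $\nu_\eta(\cL_0g)=-\eta\,\nu_\eta(\psi)$. The second part of Lemma~\ref{lm:weak} therefore gives
\begin{equation}\label{eq:bias2}
\alpha_{R,\eta}=\nu_\eta(\psi)+\frac{\nu_\eta(\rho)-\nu_0(\rho)}\eta=\nu_\eta(\psi)+\bigO(h).
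\end{equation}
Subtracting \eqref{eq:bias2} from \eqref{eq:bias1} proves \eqref{eq:bias}.

\subsubsection{Control of the Variance}

Let $u(x,y)=R(x)-R(y)-\eta\,\alpha_{R,\eta,h}$ and $u_k=u(X_k,Y_k)$. By \eqref{eq:diff} and \eqref{eq:pert},
\[
|u|\le C\big(\ind_{\{x\ne y\}}+|\eta|\big)\V_{\bar a/2}.
\]
Since $T$ is a coupling of $P_\eta$ and $P_0$, \eqref{eq:mix} gives
\[
|T^ju(x,y)|\le|P_\eta^jR(x)-\nu_{\eta,h}(R)|+|P_0^jR(y)-\nu_{0,h}(R)|\le C\e^{-\lambda jh}\V_{\bar a/2}(x,y).
\]
We multiply these bounds and use \eqref{eq:offdiag} to find
\[
|\E[u_ku_{k+j}]|=\big|\E[(u\,T^ju)(X_k,Y_k)]\big|\le C|\eta|\,\e^{-\lambda jh}.
\]
Hence
\[
Nh\;\E\big[(\widehat\Psi_N-\alpha_{R,\eta,h})^2\big]=\frac h{\eta^2N}\,\E\Big[\Big(\sum_{k=0}^{N-1}u_k\Big)^2\Big]\le\frac{Ch}{|\eta|}\sum_{j\ge0}\e^{-\lambda jh}\le\frac K{|\eta|},
\]
which is \eqref{eq:mse}. The second moment is lower semicontinuous under convergence in law. Applying \eqref{eq:mse} with $X_0=Y_0=0$ and letting $N\to\infty$ therefore gives \eqref{eq:var}. \qed

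\section{Perspectives}\label{sec:perspectives}

The proof of \eqref{eq:mse} uses no derivative of the observable. It holds for every measurable $R$ with $\|R\|_{\bar a/2}<\infty$, such as an indicator function. Letting $N\to\infty$ in \eqref{eq:bias} and \eqref{eq:mse} shows that $|\alpha_{R,\eta,h}-\alpha_{R,\eta}|\le Kh$. For $R\in\mathscr S$, the total error thus satisfies
\[
\E\big[(\widehat\Psi_N-\alpha_{R,\eta})^2\big]\le\frac{2K}{|\eta|Nh}+2K^2h^2 .
\]

We have not tracked how the constants depend on the dimension or the temperature. Lemma~\ref{lm:mirror} also uses that the noise is Gaussian, additive and isotropic, so kinetic Langevin dynamics and state-dependent noise would need a different argument.

\appendix

\section{Proof of Lemma~\ref{lm:poisson}}\label{app:poisson}

We drop the index $\eta$ from $P_\eta$ and $\Theta_\eta$. The proof iterates the following gain of one derivative:
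\begin{equation}\label{eq:gain}
\text{if }w=\bigO(1),\quad f=\bigO(1)\quad\text{and}\quad w=Pw+hf,\qquad\text{then }\nabla Pw=\bigO(1).
\end{equation}
To see this, write $Pw=P^{j+1}w+h\sum_{k=1}^jP^kf$, apply \eqref{eq:grad} to each term, and let $j\to\infty$. The first term disappears, and $h\sum_{k\ge1}\e^{-\lambda kh}(kh)^{-1/2}\le\int_0^\infty\e^{-\lambda t}t^{-1/2}\,dt<\infty$.

Let $\overline\psi=\psi-\nu_{\eta,h}(\psi)$, which is tame. By \eqref{eq:mix}, the series defining $g$ converges, $g=\bigO(1)$, and $g=h\overline\psi+(Qg)\circ\Theta$. This is the Poisson equation, and it shows that $g$ is smooth. For a multi-index $\gamma$, put $g_\gamma=(\partial^\gamma Qg)\circ\Theta$. Since $\Theta=\Id+hb_\eta$, the chain rule gives
\begin{equation}\label{eq:chain}
\partial^\gamma g=g_\gamma+hf_\gamma,\qquad f_\gamma=\partial^\gamma\overline\psi+\sum_{|\gamma'|\le|\gamma|}c_{\gamma\gamma'}\,g_{\gamma'} ,
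\end{equation}
where each $c_{\gamma\gamma'}$ is a polynomial in $h$ and the derivatives of $b_\eta$, and so is $\bigO(1)$ by Assumption~\ref{ass:smooth}.

We show by induction on $j$ that $g_\gamma=\bigO(1)$ for $|\gamma|\le j$. By \eqref{eq:chain}, this proves that $g$ is tame. For $j=0$, we have $g_0=Pg=\bigO(1)$.

Assume the claim for $j$. By \eqref{eq:chain}, $f_\gamma$ and $\partial^\gamma g$ are $\bigO(1)$ for $|\gamma|\le j$. We may then differentiate under the expectation defining $Qg$, which gives $g_\gamma=P\partial^\gamma g$. Equation \eqref{eq:chain} now reads $\partial^\gamma g=P\partial^\gamma g+hf_\gamma$, so \eqref{eq:gain} yields $\nabla g_\gamma=\bigO(1)$. But
\[
\nabla g_\gamma=(\Id+h\nabla b_\eta)^\top\,(\nabla\partial^\gamma Qg)\circ\Theta ,
\]
where $\nabla b_\eta$ is the Jacobian matrix and $h\|\nabla b_\eta\|\le1/8$. Inverting the matrix proves the claim for $j+1$. \qed

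\section{The Central Limit Theorem}\label{app:clt}

We recall a standard result \cite[Theorems 15.0.1, 16.0.1 and 17.0.1]{MeynTweedie}. Let a Markov kernel $T$ satisfy $T\V\le\kappa\V+C$ for some $\kappa<1$ and some finite $\V\ge1$. Suppose that there is a probability measure $\pi$ such that, on each sublevel set of $\V$, one has $T(z,\cdot)\ge\epsilon\pi$ for some $\epsilon>0$. Then $T$ has a unique invariant probability measure $\mu$. If $u^2\le C\V$ and $\mu(u)=0$, then along the chain $(Z_k)$, from any initial law, $N^{-1/2}\sum_{k<N}u(Z_k)$ converges in law to a centered, possibly degenerate, Gaussian. Its variance does not depend on the initial law.

Fix $\eta$ and $h$, and take $\V=\V_{a_0}$. The drift condition is Lemma~\ref{lm:lyap}. In the first case of \eqref{eq:coupling}, the common position has density $\min\{p,p\circ S\}$. This density is bounded below on the unit ball, uniformly for $(x,y)$ in a compact set. We may thus take for $\pi$ the law of $(w,w)$ with $w$ uniform in that ball. The marginals of $\mu$ are $\nu_{\eta,h}$ and $\nu_{0,h}$ by Corollary~\ref{cor:marginal}, so the result applies to $u(x,y)=R(x)-R(y)-\eta\,\alpha_{R,\eta,h}$.

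\begin{thebibliography}{99}

\bibitem{Review} N.~Blassel, L.~Carillo, S.~Darshan, R.~Gastaldello, A.~Iacobucci, E.~Marini, R.~Santet, X.~Shang, G.~Stoltz and U.~Vaes. Mathematical analysis and numerical methods for the computation of transport coefficients in molecular dynamics. arXiv:2605.10507, 2026.

\bibitem{Braverman} A.~Braverman. The prelimit generator comparison approach of Stein's method. \emph{Stochastic Systems} 12 (2022).

\bibitem{BubleyDyerJerrum} R.~Bubley, M.~Dyer and M.~Jerrum. An elementary analysis of a procedure for sampling points in a convex body. \emph{Random Structures Algorithms} 12 (1998).

\bibitem{DES} S.~Darshan, A.~Eberle and G.~Stoltz. Sticky coupling as a control variate for sensitivity analysis. arXiv:2409.15500, 2024.

\bibitem{DeBortoliDurmus} V.~De~Bortoli and A.~Durmus. Convergence of diffusions and their discretizations: from continuous to discrete processes and back. arXiv:1904.09808, 2019.

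\bibitem{DEEGM} A.~Durmus, A.~Eberle, A.~Enfroy, A.~Guillin and P.~Monmarch\'e. Discrete sticky couplings of functional autoregressive processes. \emph{Ann. Appl. Probab.} 34 (2024), 5032--5075.

\bibitem{DurmusMoulines} A.~Durmus and \'E.~Moulines. High-dimensional Bayesian inference via the unadjusted Langevin algorithm. \emph{Bernoulli} 25 (2019), 2854--2882.

\bibitem{EGZ} A.~Eberle, A.~Guillin and R.~Zimmer. Quantitative Harris-type theorems for diffusions and McKean--Vlasov processes. \emph{Trans. Amer. Math. Soc.} 371 (2019).

\bibitem{EberleMajka} A.~Eberle and M.~B.~Majka. Quantitative contraction rates for Markov chains on general state spaces. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{EberleZimmer} A.~Eberle and R.~Zimmer. Sticky couplings of multidimensional diffusions with different drifts. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).

\bibitem{HairerMattingly} M.~Hairer and J.~C.~Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.

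\bibitem{HMS} M.~Hairer, J.~C.~Mattingly and M.~Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149 (2011).

\bibitem{JohndrowMattingly} J.~E.~Johndrow and J.~C.~Mattingly. Coupling and decoupling to bound an approximating Markov chain. arXiv:1706.02040, 2017.

\bibitem{MST} J.~C.~Mattingly, A.~M.~Stuart and M.~V.~Tretyakov. Convergence of numerical time-averaging and stationary measures via Poisson equations. \emph{SIAM J. Numer. Anal.} 48 (2010).

\bibitem{MeynTweedie} S.~Meyn and R.~L.~Tweedie. \emph{Markov Chains and Stochastic Stability}. Second edition, Cambridge University Press, 2009.

\bibitem{TalayTubaro} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990).

\end{thebibliography}

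\end{document}
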